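\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{clai}{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\vep}{\varepsilon}
\newcommand{\norm}[1]{\| #1\|}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\XKW}{X_{\mathsf{KW}}}

\title[AUC is not inherited through bi-Lipschitz embeddings]{The Kadets--Werner space embeds bi-Lipschitzly into an asymptotically uniformly convex space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B80, 46B85, 46B20, 46B22}
\keywords{asymptotic uniform convexity, Point of Continuity Property, bi-Lipschitz embedding, test space, uniform homeomorphism, convergence in measure}

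\begin{document}
\begin{abstract}
Let $X$ be a closed subspace of $L_1$ whose unit ball is relatively compact in measure. It is proved that $X$ embeds, with distortion arbitrarily close to $1$, into a separable asymptotically uniformly convex Banach space. This applies to a space with the Daugavet Property constructed by Kadets and Werner. Hence neither asymptotic uniform convexity up to renorming nor the Point of Continuity Property is inherited through bi-Lipschitz embeddings, and the problem of characterizing these properties by metric test spaces has a negative solution. The main new tool is an embedding of an arbitrary compact metric space into an asymptotically uniformly convex space. It is also proved that asymptotic uniform convexity up to renorming is not preserved by uniform homeomorphisms.
\end{abstract}
\maketitle

\textbf{AI Disclosure:} This note, including its proofs, was produced by an AI model starting from \cite{Baudier26}. It has not been checked by a human reader.

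\section{Introduction}

Let $Y$ be a real Banach space and let $\cof(Y)$ be the collection of its closed subspaces of finite codimension. Following \cite{JLPS}, $Y$ is \emph{asymptotically uniformly convex} (AUC) when
\begin{equation*}
 \overline\delta_Y(t):=\inf_{y\in S_Y}\ \sup_{Z\in \cof(Y)}\ \inf_{z\in S_Z}\bigl(\norm{y+tz}-1\bigr)
\end{equation*}
is positive for all $t>0$. A map $f$ from a metric space $(K,d)$ into $Y$ is a \emph{bi-Lipschitz embedding of distortion at most $D$} if there is $r>0$ with $rd(x,y)\le\norm{f(x)-f(y)}\le Drd(x,y)$ for all $x,y\in K$. If such maps exist for every $D>1$, then $K$ embeds \emph{almost isometrically} into $Y$.

A property of Banach spaces is \emph{characterized by test spaces} if there is a family of metric spaces that embed with uniformly bounded distortion into exactly those Banach spaces which fail the property. Bourgain \cite{Bourgain} characterized in this way the existence of an equivalent uniformly convex norm. Finding the counterpart of his theorem for asymptotic uniform convexity is one of the basic problems in the asymptotic part of the nonlinear theory, for which \cite{GLZ} and \cite{BL} are general references. Among separable reflexive spaces with an unconditional asymptotic structure, the countably branching diamond graphs provide a solution \cite{Baudieretal}. Any solution valid for all spaces, whether by test spaces or by metric inequalities, would require a positive answer to the following question.

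\smallskip
\emph{If a Banach space embeds bi-Lipschitzly into an AUC space, does it have an equivalent AUC norm?}
\smallskip

For separable spaces the answer is positive in two situations, because a linear embedding is then available: when the target has the Radon--Nikod\'ym Property (see \cite[Chapter 7]{BenL}), and when the embedding is an isometry (Godefroy and Kalton \cite{GK}). However, an AUC space may fail the Radon--Nikod\'ym Property. Girardi \cite{Girardi} showed that the predual of the James tree space is an example.

The same question arises for the Point of Continuity Property, which requires every nonempty bounded set to have nonempty relatively weakly open subsets of arbitrarily small diameter. This property follows from the Radon--Nikod\'ym Property, which is inherited through bi-Lipschitz embeddings and was characterized metrically by Ostrovskii \cite{Ostrovskii}. It also follows from asymptotic uniform convexity \cite{JLPS}. It implies strong regularity, meaning that every nonempty bounded convex set has convex combinations of slices of arbitrarily small diameter \cite{GGMS}. Relations between fragmentability indices and the embeddability of diamond graphs have been studied by Basset, Lancien and Proch\'azka \cite{BLP}.

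The closest earlier work is due to Baudier \cite{Baudier26}. Building on a construction of Bourgain and Rosenthal \cite{BR}, Kadets and Werner \cite{KW} produced a closed subspace $\XKW$ of $L_1=L_1[0,1]$ that has the Daugavet Property and whose unit ball is relatively compact in measure. By the first feature, all convex combinations of slices of the unit ball have diameter $2$ (see \cite{Shvydkoy,ALN}). So $\XKW$ is not strongly regular, fails the Point of Continuity Property, and has no equivalent AUC norm. From the second feature and the Brezis--Lieb lemma, Baudier deduced that $\XKW$ is nevertheless asymptotically \emph{midpoint} uniformly convex; exact moduli were then computed in \cite{OAImoduli}. In view of \cite{Baudieretal}, this rules out the diamond graphs as test spaces in general, but it does not rule out other families. The recent examples of Lipschitz equivalent, non-isomorphic separable spaces \cite{OAIiso,OAIc0} do not answer the question either. They contain bi-Lipschitz copies of $c_0$, which no AUC space does.

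There is a parallel problem for uniform homeomorphisms. Godefroy, Kalton and Lancien \cite{GKL} proved that they preserve asymptotic uniform smoothness up to renorming. For asymptotic uniform convexity, Kalton \cite{Kalton13} obtained estimates on spreading models, and he showed that for $1<p<\infty$ a space uniformly homeomorphic to a subspace of $\ell_p$ embeds linearly into $\ell_p$.

All these invariance questions are answered negatively below. Section \ref{sec:lip} turns the splitting of the norm exploited in \cite{Baudier26} into an exact identity, which places the unit ball of $\XKW$ isometrically inside an $\ell_1$-sum of compact metric spaces. Section \ref{sec:compact} embeds each compact metric space into an AUC space. Together, the two steps embed $\XKW$ almost isometrically into an AUC space. Section \ref{sec:unif} treats uniform homeomorphisms, and Section \ref{sec:sharp} discusses optimality.

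\section{Bi-Lipschitz embeddings and compactness in measure}\label{sec:lip}

Relative compactness in measure of $B_X$ will be used in the following form: every bounded sequence in $X$ has a subsequence that converges almost everywhere.

\begin{theo}\label{thm:main}
Let $X$ be a closed subspace of $L_1$ such that $B_X$ is relatively compact in measure, and let $1<q<\infty$. Then $X$ embeds almost isometrically into a separable Banach space $Y$ such that
\begin{equation}\label{eq:modulus}
 \overline\delta_Y(t)\ge\bigl(1+(t/2)^q\bigr)^{1/q}-1\qquad\text{for all }t>0.
\end{equation}
\end{theo}

\begin{coro}\label{cor:main}
None of the following properties is inherited through bi-Lipschitz embeddings between separable Banach spaces, and none is characterized by test spaces: having an equivalent AUC norm, the Point of Continuity Property, strong regularity.
\end{coro}

Indeed, $\XKW$ has none of the three properties and the corresponding space $Y$ has all of them. Moreover, any family of metric spaces that embeds into $\XKW$ with bounded distortion also does so into $Y$.

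It is convenient to work with a version of \eqref{eq:modulus} that can be summed over coordinates. Fix $q$ and put $\theta:=1-1/q$. Say that a normed space $Y$ has \emph{property $(A_q)$} if for all $y\in Y$ and $\alpha,\eta\in(0,1)$ there is $Z\in\cof(Y)$ such that
\begin{equation}\label{eq:Aq}
 \norm{y+z}\ge(1-\eta)\Bigl(\alpha^\theta\norm{y}+\tfrac12(1-\alpha)^\theta\norm{z}\Bigr)-\eta\qquad\text{for all }z\in Z.
\end{equation}

\begin{clai}\label{cl:Aq}
Property $(A_q)$ passes to completions and to $\ell_1$-sums, and it implies \eqref{eq:modulus}.
\end{clai}

\begin{proof}
Given $y$ in the completion of $Y$, choose $y'\in Y$ with $\norm{y-y'}\le\eta/4$, and take the subspace associated with $y'$, $\alpha$ and $\eta/2$. Its closure has finite codimension in the completion and satisfies \eqref{eq:Aq}.

For an $\ell_1$-sum it is therefore enough to treat a vector $y=(y_i)$ supported on a nonempty finite set $I$. For $i\in I$, take $Z_i$ associated with $y_i$, $\alpha$ and $\eta/|I|$, and let $Z:=\{z: z_i\in Z_i\text{ for }i\in I\}$. Adding the inequalities for $i\in I$ and the equalities $\norm{y_i+z_i}=\norm{z_i}$ for $i\notin I$ gives \eqref{eq:Aq}.

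Finally, \eqref{eq:Aq} yields $1+\overline\delta_Y(t)\ge\alpha^\theta+(1-\alpha)^\theta t/2$ for every $\alpha\in(0,1)$. Since $1/\theta$ is the exponent conjugate to $q$, the supremum over $\alpha$ is $(1+(t/2)^q)^{1/q}$.
\end{proof}

The next theorem is proved in Section \ref{sec:compact}.

\begin{theo}\label{thm:compact}
For every compact metric space $(K,d)$ and every $\vep\in(0,1)$, there are a separable Banach space $Y$ with property $(A_q)$ and a map $f\colon K\to Y$ such that
\[
 (1-\vep)d(x,y)\le\norm{f(x)-f(y)}\le d(x,y)\qquad\text{for all }x,y\in K.
\]
\end{theo}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Cut each $x\in L_1$ into horizontal layers $U_kx:=u_k\circ x$, where
\[
 u_k(t):=\sign(t)\min\{(|t|-k)^+,1\},\qquad k=0,1,2,\dots
\]

\begin{clai}\label{cl:layers}
For all $x,y\in L_1$ one has $x=\sum_kU_kx$ and
\begin{equation}\label{eq:layers}
 \norm{x-y}_1=\sum_{k=0}^\infty\norm{U_kx-U_ky}_1.
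\end{equation}
Moreover, each $U_k$ maps bounded subsets of $X$ to relatively norm compact subsets of $L_1$.
\end{clai}

The functions $u_k$ are nondecreasing and add up to the identity of $\mathbb R$. Hence $\sum_k|u_k(s)-u_k(t)|=|s-t|$, and the first assertion follows by integration. The second follows from dominated convergence, because $u_k$ is bounded and continuous. Note that an almost everywhere convergent sequence converges in norm in each layer. Thus \eqref{eq:layers} contains the Brezis--Lieb formula used in \cite{Baudier26}, which becomes the usual additivity of the norm along coordinatewise convergent sequences in an $\ell_1$-sum.

\smallskip
Fix $\vep\in(0,1/3)$. Apply Theorem \ref{thm:compact} to the closure of $U_k(B_X)$ to get a space $Y_k$ and a map $f_k$, translated so that $f_k(0)=0$. By \eqref{eq:layers}, the formula $F(x):=(f_k(U_kx))_{k\ge0}$ defines a map from $B_X$ into $V:=(\sum_kY_k)_{\ell_1}$ with $F(0)=0$ and
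\begin{equation}\label{eq:ball}
 (1-\vep)\norm{x-y}_1\le\norm{F(x)-F(y)}\le\norm{x-y}_1 .
\end{equation}

The passage from $B_X$ to $X$ is a standard gluing (compare \cite{Baudier07,OO}). For $j\in\mathbb Z$ and $x\neq0$, let
\[
 R_j:=e^{(j+1)/\vep}\qquad\text{and}\qquad\lambda_j(x):=\bigl(1-\bigl|\vep\log\norm{x}_1-j\bigr|\bigr)^+ .
\]
Set $\lambda_0(0):=1$ and $\lambda_j(0):=0$ for $j\ne0$. Then $\sum_j\lambda_j=1$, and $\lambda_j$ vanishes outside $R_jB_X$. The map $s\mapsto((1-|s-j|)^+)_j$ is $2$-Lipschitz from $\mathbb R$ to $\ell_1(\mathbb Z)$, and $s\log(t/s)\le t-s$ for $0<s\le t$. Therefore
\begin{equation}\label{eq:slow}
 \norm{y}_1\sum_j|\lambda_j(x)-\lambda_j(y)|\le2\vep\norm{x-y}_1\qquad\text{whenever }\norm{y}_1\le\norm{x}_1 .
\end{equation}
Let $F_j(x):=R_jF(x/R_j)$ on $R_jB_X$ and $F_j:=0$ elsewhere, so that $\norm{F_j(x)}\le\norm{x}_1$ on $X$. Define $G\colon X\to\ell_1(\mathbb Z,V)$ by $G(x):=(\lambda_j(x)F_j(x))_j$. Suppose that $\norm{y}_1\le\norm{x}_1$, and write the $j$-th coordinate of $G(x)-G(y)$ as
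\begin{equation}\label{eq:split}
 \lambda_j(x)\bigl(F_j(x)-F_j(y)\bigr)+\bigl(\lambda_j(x)-\lambda_j(y)\bigr)F_j(y).
\end{equation}
If $\lambda_j(x)\ne0$, then both points lie in $R_jB_X$. So \eqref{eq:ball} applies to the first terms and \eqref{eq:slow} to the second terms, and
\[
 (1-3\vep)\norm{x-y}_1\le\norm{G(x)-G(y)}\le(1+2\vep)\norm{x-y}_1 .
\]
Let $Y$ be the $\ell_1$-sum of the spaces $\ell_1(\mathbb Z,V)$ obtained for $\vep=1/4,1/5,\dots$. It is separable, and it satisfies \eqref{eq:modulus} by Claim \ref{cl:Aq}.
\end{proof}

\section{Asymptotic uniform convexity and compact metric spaces}\label{sec:compact}

Baudier and Lancien \cite{BL15} embedded every compact metric space into the AUC space $(\sum_n\ell_\infty^n)_{\ell_2}$ with an arbitrarily mild loss in the lower estimate at small distances. By differentiation, some loss is unavoidable in general if the target is AUC and has the Radon--Nikod\'ym Property. The target built here is modelled instead on the predual of the James tree space. Its norm is a weakening of the Lipschitz-free norm, computed with Lipschitz functions whose fine structure is concentrated near a few points. The logarithmic cut-offs below are a familiar tool for free spaces (compare \cite{Kalton04}), and the final formula imitates the norm of the Lorentz space $\ell_{q,1}$.

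\begin{proof}[Proof of Theorem \ref{thm:compact}]
Embed $K$ isometrically into a Banach space, add a point if necessary, pass to the closed convex hull, and rescale. This reduces the problem to the case where $K$ is connected and has diameter $1$. Write $B(a,r)$ for a closed ball of $K$, and $B(S,r):=\bigcup_{a\in S}B(a,r)$. Let $\mathcal M$ be the space of finitely supported signed measures on $K$ of total mass zero, and put
\[
 \norm{\mu}_{\mathcal F}:=\sup\{\langle\mu,\varphi\rangle:\Lip(\varphi)\le1\}.
\]

\smallskip\noindent
\emph{Flattening near a point.} Define
\[
 r_1:=1,\qquad\rho_n:=e^{-n}r_n/2,\qquad r_{n+1}:=\rho_n/(n+2).
\]
Let $\omega_n(t)$ be equal to $1$ on $[0,\rho_n]$, to $\frac1n\log\frac{r_n}{2t}$ on $[\rho_n,r_n/2]$, and to $0$ on $[r_n/2,\infty)$. Then
\[
 0\le s\bigl(\omega_n(s)-\omega_n(t)\bigr)\le(t-s)/n\qquad\text{for }0\le s\le t .
\]
For $a\in K$, consider the linear operator on Lipschitz functions
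\[
 P_{n,a}\varphi:=\varphi-\omega_n(d(\cdot,a))\,\bigl(\varphi-\varphi(a)\bigr).
\]
The function $P_{n,a}\varphi$ is constant on $B(a,\rho_n)$, agrees with $\varphi$ outside $B(a,r_n/2)$, and is uniformly within $\Lip(\varphi)r_n/2$ of $\varphi$. If $s=d(x,a)\le t=d(y,a)$, then
\[
 P_{n,a}\varphi(x)-P_{n,a}\varphi(y)=(1-\omega_n(t))\bigl(\varphi(x)-\varphi(y)\bigr)-\bigl(\omega_n(s)-\omega_n(t)\bigr)\bigl(\varphi(x)-\varphi(a)\bigr).
\]
Consequently, for all $x,y\in K$,
\begin{equation}\label{eq:flat}
 |P_{n,a}\varphi(x)-P_{n,a}\varphi(y)|\le|\varphi(x)-\varphi(y)|+\tfrac1n\Lip(\varphi)d(x,y).
\end{equation}

Now let $P=P_{n,a_k}\cdots P_{n,a_1}$ with $0\le k\le M\le n$, the empty product being the identity. Put $\gamma:=(1+1/n)^M-1$, and suppose that $\Lip(\varphi)\le1$. By \eqref{eq:flat}, the $i$-th operator increases the absolute value of any difference quotient by at most $\frac1n(1+\frac1n)^{i-1}$. These numbers add up to at most $\gamma$. Hence:
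\begin{enumerate}[(P1)]
 \item $P\varphi$ is $(1+\gamma)$-Lipschitz on $K$ and $\gamma$-Lipschitz on each ball $B(a_i,\rho_n)$;
 \item $P\varphi=\varphi$ outside $\bigcup_iB(a_i,r_n/2)$, and $\norm{P\varphi-\varphi}_\infty\le2Mr_n$.
\end{enumerate}

\smallskip\noindent
\emph{The test functions.} Choose finite sets $A_n\subset K$ with $B(A_n,\vep r_{n+1}/4)=K$. Define finite-dimensional spaces $H_1\subset H_2\subset\cdots$ of Lipschitz functions as follows. Let $H_1:=\{0\}$. Let $H_{n+1}$ be spanned by the spaces $P_{n,a_k}\cdots P_{n,a_1}(H_n)$, where $0\le k\le n$ and $a_1,\dots,a_k\in A_n$, together with the functions
\[
 \tau_{n,a,b}:=\bigl(\min\{d(a,b),r_n\}-d(\cdot,a)\bigr)^+,\qquad a,b\in A_n .
\]
For an integer $N\ge0$, let $W_N$ be the set of functions $\varphi$ for which there are a set $S\subset K$ with $|S|\le N$ and a sequence $(\varphi_m)_{m\ge1}$, eventually equal to $\varphi$, such that for every $m$
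\begin{equation}\label{eq:witness}
 \varphi_m\in H_m,\qquad\Lip(\varphi_m)\le1,\qquad\varphi_m=\varphi\ \text{ outside }B(S,r_m).
\end{equation}
The pair $(S,(\varphi_m))$ will be called a \emph{witness} for $\varphi$. The sets $W_N$ are symmetric and increasing, and $W_0=\{0\}$. Therefore
\[
 p_N(\mu):=\sup\{\langle\mu,\varphi\rangle:\varphi\in W_N\}
\]
defines seminorms on $\mathcal M$ with $0=p_0\le p_1\le p_2\le\dots\le\norm{\cdot}_{\mathcal F}$.

\begin{clai}\label{cl:norming}
\begin{enumerate}[(i)]
 \item $p_1(\delta_x-\delta_y)\ge(1-\vep)d(x,y)$ for all $x,y\in K$, and $p_1$ is a norm.
 \item If $h\in H_n$ and $\Lip(h)\le1$, then $h\in W_{|A_n|}$.
\end{enumerate}
\end{clai}

For (i), suppose that $r_{n+1}<d(x,y)\le r_n$, and pick $a,b\in A_n$ within $\vep r_{n+1}/4$ of $x$ and $y$, respectively. The function $\tau=\tau_{n,a,b}$ belongs to $W_1$: take $S=\{a\}$, $\tau_m=0$ for $m\le n$, and $\tau_m=\tau$ for $m>n$. Since $\tau(a)\ge d(x,y)-\vep r_{n+1}/2$ and $\tau(b)=0$,
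\[
 \tau(x)-\tau(y)\ge d(x,y)-\vep r_{n+1}\ge(1-\vep)d(x,y).
\]
If $x$ is in the support of $\mu\in\mathcal M$ and $y\ne x$ is close enough to $x$, then $\tau$ is positive at $x$ and vanishes on the rest of that support. So $p_1(\mu)>0$.

For (ii), take $S=A_n$, $h_m=0$ for $m<n$, and $h_m=h$ for $m\ge n$. This is a witness because $B(A_n,r_m)=K$ for $m<n$.

\smallskip
The next claim is the heart of the proof.

\begin{clai}\label{cl:add}
Let $\mu\in\mathcal M$, let $N,M\ge0$ be integers, and let $\eta\in(0,1)$. For all sufficiently large $n$, every $\nu\in\mathcal M$ that annihilates $H_{n+1}$ satisfies
\[
 p_{N+M}(\mu+\nu)\ge(1-\eta)\bigl(p_N(\mu)+\tfrac12p_M(\nu)\bigr)-\eta .
\]
\end{clai}

Choose $\varphi\in W_N$, with witness $(S,(\varphi_m))$, such that $\langle\mu,\varphi\rangle\ge p_N(\mu)-\eta/2$. Let $n\ge M$ be so large that $\varphi\in H_n$ and
\[
 3Mr_{n+1}\le\frac12,\qquad5Mr_n|\mu|(K)\le\frac\eta2,\qquad\Lambda:=\Bigl(1+\frac1n\Bigr)^M+\frac{6M}n\le\frac1{1-\eta}.
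\]
Now let $\psi\in W_M$ be arbitrary, with witness $(S',(\psi_m))$, where $S'=\{s_1,\dots,s_k\}$ and $k\le M$. Pick $a_i\in A_n$ with $d(a_i,s_i)\le r_{n+1}$, and let $P:=P_{n,a_k}\cdots P_{n,a_1}$. Then $P\varphi\in H_{n+1}$. The fine part of $\psi$ is inserted where $\varphi$ has been flattened:
\[
 \chi:=P\varphi+\tfrac12(\psi-\psi_{n+1}).
\]
To see that $\chi/\Lambda\in W_{N+M}$, set
\[
 \chi_m:=\varphi_m\quad(m\le n),\qquad\qquad w_m:=\tfrac12(\psi_m-\psi_{n+1}),\quad\chi_m:=P\varphi+w_m\quad(m>n).
\]
Then $\chi_m\in H_m$ for all $m$, and $\chi_m=\chi$ for large $m$. Since $B(a_i,r_n/2)\subset B(s_i,r_n)$, (P2) shows that $\chi=\varphi$ outside $B(S',r_n)$. So $\chi_m=\chi$ outside $B(S\cup S',r_m)$ when $m\le n$. The same holds when $m>n$, because then $\chi-\chi_m=\frac12(\psi-\psi_m)$.

It remains to check that $\Lip(\chi_m)\le\Lambda$ for $m>n$. The function $w_m$ is $1$-Lipschitz and vanishes outside $B(S',r_{n+1})$. This implies
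\begin{equation}\label{eq:small}
 \norm{w_m}_\infty\le3Mr_{n+1}.
\end{equation}
Indeed, this is trivial if $M=0$. Otherwise fix $x\in K$. By connectedness, $d(x,\cdot)$ takes every value in $[0,1/2]$, whereas its values on $B(S',r_{n+1})$ are covered by $M$ intervals of length $2r_{n+1}$. So $w_m$ has a zero within distance $3Mr_{n+1}$ of $x$.

Let $x,y\in K$. If neither point lies in $B(S',r_{n+1})$, then (P1) gives $|\chi_m(x)-\chi_m(y)|\le(1+\gamma)d(x,y)$. Otherwise assume that $d(x,s_i)\le r_{n+1}$, and distinguish two cases.
\begin{itemize}
 \item If $d(x,y)\le nr_{n+1}$, both points lie in $B(a_i,(n+2)r_{n+1})=B(a_i,\rho_n)$. There $P\varphi$ is $\gamma$-Lipschitz, so again $|\chi_m(x)-\chi_m(y)|\le(\gamma+1)d(x,y)$.
 \item If $d(x,y)>nr_{n+1}$, then \eqref{eq:small} gives $|w_m(x)-w_m(y)|\le\frac{6M}nd(x,y)$. By (P1), $|\chi_m(x)-\chi_m(y)|\le\Lambda d(x,y)$.
\end{itemize}
Thus $(S\cup S',(\chi_m/\Lambda))$ is a witness for $\chi/\Lambda$.

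By (P2) and \eqref{eq:small}, $\norm{\chi-\varphi}_\infty\le5Mr_n$, whence $\langle\mu,\chi\rangle\ge p_N(\mu)-\eta$. If $\nu$ annihilates $H_{n+1}$, then $\langle\nu,\chi\rangle=\frac12\langle\nu,\psi\rangle$. Therefore
\[
 \Lambda\,p_{N+M}(\mu+\nu)\ge p_N(\mu)+\tfrac12\langle\nu,\psi\rangle-\eta .
\]
The integer $n$ was chosen before $\psi$, so taking the supremum over $\psi\in W_M$ proves Claim \ref{cl:add}.

\smallskip\noindent
\emph{The norm.} Average the seminorms against a probability measure on $[1,\infty)$:
\[
 \norm{\mu}:=\int_1^\infty p_{\lfloor s\rfloor}(\mu)\,\frac{\theta\,ds}{s^{1+\theta}} .
\]
Then $p_1\le\norm{\cdot}\le\norm{\cdot}_{\mathcal F}$, and $p_N\le N^\theta\norm{\cdot}$ for $N\ge1$. Let $Y$ be the completion of $(\mathcal M,\norm{\cdot})$, fix $x_0\in K$, and put $f(x):=\delta_x-\delta_{x_0}$. By Claim \ref{cl:norming}(i), $f$ satisfies the required estimates. The compact set $f(K)$ has dense linear span, so $Y$ is separable.

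By Claim \ref{cl:Aq}, it is enough to verify $(A_q)$ in $\mathcal M$. Fix $\mu\in\mathcal M$ and $\alpha,\eta\in(0,1)$, and choose $R\ge1$ with $2\norm{\mu}_{\mathcal F}R^{-\theta}\le\eta/2$. Take one integer $n$ for which Claim \ref{cl:add} holds, with $\eta/2$ in place of $\eta$, for all $N,M\le R$. Let $Z$ be the annihilator of $H_{n+1}$ in $\mathcal M$. By Claim \ref{cl:norming}(ii), the elements of $H_{n+1}$ are continuous for $\norm{\cdot}$, so $Z\in\cof(\mathcal M)$. Given $\nu\in Z$, put
\[
 g(s):=p_{\lfloor\alpha s\rfloor}(\mu)+\tfrac12p_{\lfloor(1-\alpha)s\rfloor}(\nu).
\]
Since $\lfloor\alpha s\rfloor+\lfloor(1-\alpha)s\rfloor\le\lfloor s\rfloor$, Claim \ref{cl:add} and the triangle inequality give, respectively,
\begin{align*}
 p_{\lfloor s\rfloor}(\mu+\nu)&\ge(1-\eta)g(s)-\eta/2&&\text{for }1\le s\le R,\\
 p_{\lfloor s\rfloor}(\mu+\nu)&\ge p_{\lfloor s\rfloor}(\nu)-\norm{\mu}_{\mathcal F}\ge g(s)-2\norm{\mu}_{\mathcal F}&&\text{for }s>R.
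\end{align*}
As $p_0=0$, a change of variables shows that
\[
 \int_1^\infty g(s)\,\frac{\theta\,ds}{s^{1+\theta}}=\alpha^\theta\norm{\mu}+\tfrac12(1-\alpha)^\theta\norm{\nu}.
\]
The interval $(R,\infty)$ has mass $R^{-\theta}$, so integrating the two estimates yields \eqref{eq:Aq}.
\end{proof}

Taking an $\ell_1$-sum over all compact subsets of $C[0,1]$ and all $\vep$, one obtains a single nonseparable AUC space into which every compact metric space embeds almost isometrically. By contrast, Dutrieux and Lancien \cite{DL} proved that a Banach space containing every compact metric space isometrically contains a linear isometric copy of $C[0,1]$.

\section{Uniform homeomorphisms and compactness in measure}\label{sec:unif}

If only uniform continuity is required at small distances, the compact sets of Claim \ref{cl:layers} can be replaced by finite-dimensional approximations, and $\ell_1$ itself can serve as the target.

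\begin{theo}\label{thm:unif}
There is a closed subspace $D$ of $\ell_1$ with the following property. If $X$ is a closed subspace of $L_1$ and $B_X$ is relatively compact in measure, then $X\oplus D$ is uniformly homeomorphic to a closed subspace of $\ell_1$.
\end{theo}

Subspaces of $\ell_1$ are AUC, so the choice $X=\XKW$ gives the following.

\begin{coro}
A Banach space that is uniformly homeomorphic to a subspace of $\ell_1$ may fail the Point of Continuity Property. In particular, uniform homeomorphisms preserve neither the existence of an equivalent AUC norm nor linear embeddability into $\ell_1$.
\end{coro}

The proof uses the method of uniformly continuous sections of quotient maps, as developed by Kalton \cite{Kalton04,Kalton12}. Claim \ref{cl:section} belongs to that theory and is not claimed to be new. A direct proof is included for completeness.

\begin{proof}[Proof of Theorem \ref{thm:unif}]
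For $n\ge0$, let $E_n$ be the conditional expectation with respect to the dyadic intervals of length $2^{-n}$. The space $L:=(\sum_nE_n(L_1))_{\ell_1}$ is isometric to $\ell_1$. Let $J_n$ be the inclusion of its $n$-th summand, define $Q\colon L\to L_1$ by $Q((y_n)):=\sum_ny_n$, and put $D:=\ker Q$.

\begin{clai}\label{cl:section}
There is a uniformly continuous map $\sigma\colon B_{L_1}\to L$ with $Q\sigma(x)=x$ for all $x\in B_{L_1}$.
\end{clai}

For $x\in B_{L_1}$, let $\hat x:=\sign(x)|x|^{1/2}\in B_{L_2}$. The Mazur map $x\mapsto\hat x$ is a uniformly continuous bijection between these balls, and its inverse $v\mapsto v|v|$ is $2$-Lipschitz. Put
\[
 t_{-1}(x):=1,\qquad t_n(x):=\norm{\hat x-E_n\hat x}_2^2,\qquad b_n(x):=t_{n-1}(x)-t_n(x)\qquad(n\ge0).
\]
Then $b(x)=(b_n(x))_{n\ge0}$ is a probability vector, and $b_n(x)=\norm{(E_n-E_{n-1})\hat x}_2^2$ for $n\ge1$. By the Cauchy--Schwarz inequality, $\norm{b(x)-b(y)}_{\ell_1}\le4\norm{\hat x-\hat y}_2$.

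Fix a nondecreasing $C^2$ function $\kappa$ on $[0,1]$ with $\kappa(0)=0$ and $\kappa=1$ on $[1/64,1]$. The numbers
\[
 c_n:=\kappa(t_{n-1})-\kappa(t_n)=b_n\int_0^1\kappa'\bigl((1-s)t_n+st_{n-1}\bigr)\,ds\qquad(n\ge0)
\]
again form a probability vector. Since $t_n=\sum_{m>n}b_m$,
\[
 \norm{c(x)-c(y)}_{\ell_1}\le\bigl(\norm{\kappa'}_\infty+\norm{\kappa''}_\infty\bigr)\norm{b(x)-b(y)}_{\ell_1}.
\]
Hence $\sigma_0(x):=(c_n(x)E_nx)_n$ is uniformly continuous from $B_{L_1}$ to $B_L$.

If $c_n(x)\neq0$, then $t_n(x)<1/64$. In that case $v:=E_n\hat x$ satisfies $\norm{x-v|v|}_1\le1/4$, and so $\norm{x-E_nx}_1\le1/2$. It follows that $T(x):=2(x-Q\sigma_0(x))$ is a uniformly continuous map of $B_{L_1}$ into itself. The series $\sigma:=\sum_{i\ge0}2^{-i}\sigma_0\circ T^i$ converges uniformly, and
\[
 Q\sigma(x)=\sum_{i\ge0}\bigl(2^{-i}T^ix-2^{-i-1}T^{i+1}x\bigr)=x .
\]
This proves the claim.

\smallskip
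Take $\lambda_j$ and $R_j$ as in Section \ref{sec:lip}, with $\vep=1/4$. By Claim \ref{cl:layers}, there are integers $n(j,k)$ such that $\norm{E_{n(j,k)}U_kx-U_kx}_1\le2^{-k-1}$ for all $x\in R_jB_X$. Define maps from $X$ to $L$ by
\[
 F_j(x):=\sum_{k\ge0}J_{n(j,k)}E_{n(j,k)}U_kx,\qquad G(x):=\sum_{j\in\mathbb Z}\lambda_j(x)F_j(x).
\]
Each $F_j$ vanishes at $0$, is $1$-Lipschitz by \eqref{eq:layers}, and satisfies $\norm{QF_j(x)-x}_1\le1$ on $R_jB_X$. Therefore $\norm{QG(x)-x}_1\le1$ on all of $X$, and $G$ is Lipschitz by \eqref{eq:slow} and \eqref{eq:split}. The map
\[
 \Phi(x):=G(x)+\sigma\bigl(x-QG(x)\bigr)
\]
is then uniformly continuous on $X$, and $Q\Phi(x)=x$. Consequently $(x,z)\mapsto\Phi(x)+z$ is a uniform homeomorphism from $X\oplus D$ onto the closed subspace $Q^{-1}(X)$ of $L$, with inverse $y\mapsto(Qy,\,y-\Phi(Qy))$.
\end{proof}

\section{Linear moduli and the Radon--Nikod\'ym Property}\label{sec:sharp}

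The space $\XKW$ does not embed linearly into an AUC space. By the results recalled in the introduction, the embeddings of Theorem \ref{thm:main} therefore cannot be made isometric, and their target cannot have the Radon--Nikod\'ym Property. The next proposition shows that the range $q>1$ is also optimal.

\begin{prop}
If there is $c>0$ such that $\overline\delta_Y(t)\ge ct$ for all $t>0$, then $Y$ has the Radon--Nikod\'ym Property. Hence every separable Banach space that embeds bi-Lipschitzly into $Y$ embeds linearly into $Y$.
\end{prop}

\begin{proof}
One may assume that $c\le1$. Suppose that $Y$ fails the Radon--Nikod\'ym Property. By a result of Huff and Morris \cite{HM}, there are a nonempty closed bounded convex set $C\subset Y$ and $r>0$ such that every slice of $C$ contains an infinite $2r$-separated set. The space $Y$ is AUC, hence strongly regular. So there is a convex combination $\sum_{i=1}^k\beta_iS_i$ of slices of $C$, with all $\beta_i>0$, whose diameter is less than $cr/2$.

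For every $v\in Y$ and every $i$, there is $w\in S_i-S_i$ such that
\[
 \norm{v+\beta_iw}\ge\norm{v}+c\beta_ir/2 .
\]
This is clear if $v=0$. Otherwise, the hypothesis provides $Z\in\cof(Y)$ such that $\norm{v+z}\ge\norm{v}+\frac34c\beta_ir$ for all $z\in Z$ of norm $\beta_ir$. By convexity, the same holds for all $z\in Z$ of larger norm. Since $Y/Z$ is finite-dimensional, $S_i-S_i$ contains vectors of norm at least $2r$ that are arbitrarily close to $Z$, and one of them will do.

Starting from $v=0$ and applying this for $i=1,\dots,k$ gives $w_i\in S_i-S_i$ with $\norm{\sum_i\beta_iw_i}\ge cr/2$. This contradicts the bound on the diameter.
\end{proof}

The embeddings of Theorem \ref{thm:main} are not claimed to be surjective, and for $X=\XKW$ the homeomorphism of Theorem \ref{thm:unif} is not bi-Lipschitz. This note does not decide whether asymptotic uniform convexity up to renorming is preserved by Lipschitz isomorphisms.

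\end{document}
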